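# The high-SNR sampling rate for approximate support recovery over all measurement matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves and Gastpar bounded the sampling rate needed to recover a sparsity pattern with a fraction $D$ of errors. For arbitrary measurement matrices, their lower bound tends to zero as the SNR grows. We prove a converse that does not, and match it with an efficient scheme. For a fixed continuous amplitude distribution, as the sparsity rate $\kappa\to0$ and the SNR $s\to\infty$ at any relative speed, the optimal rate is asymptotic to
$$\frac{(1-D)\,\kappa}{1-s^{-1/(2\log(1/\kappa))}}.$$
We also find the exact high-SNR limit at every $\kappa$ for Gaussian scale mixtures, and the exact rate at small distortion for every amplitude law.

## 1. Setting and previous results

We use the model of [1]. The support $S$ is a uniform $k$-subset of $[n]$, with $k/n\to\kappa\in(0,1/2)$. The amplitudes $U_i$ are independent copies of a variable $U$ with $\Pr(U=0)=0$ and $\mathbb EU^2=1$. The decoder observes $A$ and
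$$Y=\sqrt s\,AX+W,\qquad X_i=\kappa^{-1/2}U_i\mathbf 1\{i\in S\},\qquad W\sim\mathcal N(0,\mathrm{Id}_m).$$
The matrix $A$, with columns $a_i$, is independent of $(X,W)$ and satisfies $\mathbb E\|A\|_F^2\le m$. It is otherwise arbitrary. Requiring equality, as in [1], changes nothing, because the decoder can add noise.

A rate $\rho=\lim m/n$ is *achievable* if some matrices and decoders satisfy
$$\max\left\{\frac{|S\setminus\hat S|}{|S|},\frac{|\hat S\setminus S|}{|\hat S|}\right\}\le D$$
with probability tending to one. Let $\rho^*$ be the infimum of the achievable rates. Throughout, $0<D<1-\kappa$, logarithms are natural, $H(p)$ is binary entropy, and $N$ is an independent standard normal variable. Put
$$L=\frac{H(\kappa)}\kappa,\qquad \theta=\frac{\log(1+s)}{2L},\qquad \beta=1-\frac D{1-\kappa},$$
$$R=H(\kappa)-\kappa H(D)-(1-\kappa)H\!\left(\frac{\kappa D}{1-\kappa}\right).$$
Then $L>1$ and $\log(1/\kappa)\le L\le\log(1/\kappa)+1$. For fixed $D$, we have $R=(1-D)\kappa L+O(\kappa)$.

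**Arbitrary matrices.** To my knowledge, the best converse is still that of [1]. Its basic form is
$$\rho^*\ge \frac{2R}{\log\big(1+(1-\kappa(\mathbb EU)^2)s\big)}.\tag{1}$$
Theorem 2 of [1] strengthens (1) by a genie argument. This improves the behaviour as $D\to0$, but the bound is still $O(1/\log s)$ as $s\to\infty$. The companion paper [2] gives upper bounds using Gaussian matrices and *rate sharing*, which leaves some coordinates unmeasured. These give $\rho^*\le\kappa\beta+O(1/\log s)$. Rate sharing is known to be optimal in the noiseless problem with worst-case amplitudes [3].

**Special ensembles.** Theorems 3 and 4 of [1] do not vanish at high SNR, but they assume i.i.d. entries and are false for general matrices. The replica formula for the mutual information has since been proved for i.i.d. Gaussian matrices [4, 5]. Other bounds cover free random matrices [6] and i.i.d. designs with sublinear sparsity [7]. None of these is a converse for $\rho^*$.

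**Related problems.** The information-dimension threshold [8, 9] concerns recovery of the whole vector. Wu [10] recently proved that time sharing is optimal for linear lossy compression over $\mathbb F_2$. Equation (4) below is a real-valued counterpart for support recovery.

## 2. New results

**Theorem 1 (sharp law).** Fix $D\in(0,1)$. Fix a law for $U$ that is a mixture of a discrete part and an absolutely continuous part of mass $\omega\in(0,1]$. As $\kappa\to0$ and $s\to\infty$, at any relative speed,
$$\rho^*=(1+o(1))\,\frac{(1-D)\,\kappa\,\omega}{1-e^{-\omega\theta}}.\tag{2}$$
The lower bound holds uniformly over all $s>0$. The upper bound is attained by a Gaussian matrix with scaled columns and approximate message passing (AMP).

For $U$ with finite differential entropy, the leading terms in this regime compare as follows.

| Result | $\rho/\kappa$ |
|---|---|
| Lower bound for all matrices [1, Thm. 2] | $(1-D)/\theta$ |
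| **Exact value (Theorem 1)** | $(1-D)/(1-e^{-\theta})$ |
| Upper bound [2, Thm. 1] with rate sharing | $(1-D)(1+1/\theta)$ |
| Lower bound for i.i.d. matrices [1, Thm. 3] | $1+(1-D)/\theta$ |

Thus neither earlier bound on $\rho^*$ is sharp at any $\theta\in(0,\infty)$. The converse improves by the unbounded factor $\theta/(1-e^{-\theta})$.

The remaining results hold at fixed $\kappa$. Call $U$ a *Gaussian scale mixture* if $U=\Sigma Z$, where $Z$ is standard normal and $\Sigma>0$ is independent of $Z$. Examples are the centred Gaussian, Laplace and Student laws. The Gaussian case is the main example of [1].

**Theorem 2.** If $U$ is a Gaussian scale mixture, then for all $\kappa,D,s$,
$$\rho^*\ge\max\left\{\frac{R}{L(1-e^{-\theta})},\ \kappa\beta\Big(1+\frac1s\Big)\right\}.\tag{3}$$

The first term is strictly larger than (1) at every parameter value.

**Theorem 3.** For every $U$, we have $\limsup_{s\to\infty}\rho^*\le\kappa\beta$. If $\Pr(|U|\le x)=O(x^p)$ for some $p>0$, then $\rho^*\le\kappa\beta+O(s^{-c})$ for some $c>0$.

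The first assertion also follows from [2]. The polynomial rate is new. Theorems 2 and 3 together give, for every Gaussian scale mixture and all $\kappa,D$,
$$\lim_{s\to\infty}\rho^*=\kappa\Big(1-\frac D{1-\kappa}\Big).\tag{4}$$
For Gaussian amplitudes the convergence is polynomial in $s$. The $1/\log s$ convergence found in [1, 2] for i.i.d. matrices is therefore not a fundamental limit.

Finally, we record an exact result at low distortion. Let $\mathcal C$ be the convex hull of all triples $(\gamma,p_0,p_1)$, where $p_0$ and $p_1$ are the false-alarm and miss probabilities of a randomized test of $N$ against $\sqrt\gamma\,U+N$. Define
$$\Gamma(D)=\inf\Big\{\gamma:(\gamma,p_0,p_1)\in\mathcal C,\ p_0\le\tfrac{\kappa D}{1-\kappa},\ p_1\le D\Big\}.$$

**Theorem 4.** For every $U$,
$$\kappa\Gamma(D)/s\le\rho^*\le\max\{1,\kappa\Gamma(D)/s\}.$$
For fixed $\kappa$ and $s$, we have $\rho^*=\kappa\Gamma(D)/s$ for all sufficiently small $D$.

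The main converse rests on the following idea. To learn where a nonzero entry is, the measurements must resolve its direction. At all higher SNRs, that direction spends capacity on further digits of the amplitude. This leads to a differential inequality in the SNR.

## 3. Two reductions

Suppose that $\rho$ is achievable. We may assume that
$$|\hat S|=k,\qquad \Pr(|\hat S\setminus S|>D_nk)\to0,\qquad D_n=D+k^{-1/4}.\tag{5}$$
Indeed, pad an estimate that is too small. Replace one that is too large by a uniform $k$-subset, and apply Chebyshev's inequality.

In the *Bernoulli model*, each index belongs to the support independently with probability $\kappa$.

**Lemma 1.** Let $s'>s$, and let $(S',Y')$ follow the Bernoulli model at SNR $s'$ with the same matrices. Then $I(S';Y'\mid A)\ge nR-o(n)$.

*Proof.* Given $\hat S$, the number of supports with $|\hat S\setminus S|\le D_nk$ is
$$\sum_{j\le D_nk}\binom kj\binom{n-k}j=e^{n(H(\kappa)-R)+o(n)}.$$
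As in [1], Fano's inequality gives $I(S;Y\mid A)\ge nR-o(n)$.

Couple $S$ and $S'$ as initial segments of one random permutation, with the same amplitudes. Then $p_n=\Pr(i\in S\triangle S')$ does not depend on $i$ and tends to zero. Let $\Delta=X-X'$ and $\delta=1-s/s'$. Split $W=W_1+W_2$ into independent Gaussian parts of variances $1-\delta$ and $\delta$. Put
$$Y_1=\sqrt sAX'+W_1,\qquad Y_2=\sqrt sA\Delta+W_2.$$
Since $Y=Y_1+Y_2$,
$$I(S;Y\mid A)\le I(S,S';Y_1,Y_2\mid A)\le I(S';Y_1\mid A)+I(\Delta;Y_2\mid A).$$
The pair $(S\setminus S',S'\setminus S)$ has entropy at most $nH(p_n)+\log2$. Given this pair, the coordinates of $\Delta$ are independent, with variance at most $1/\kappa$ on $S\triangle S'$ and zero elsewhere. Hence
$$I(\Delta;Y_2\mid A)\le nH(p_n)+\log2+\frac{smp_n}{2\kappa\delta}=o(n).$$
Finally, $Y_1$ is a rescaled copy of $Y'$. ∎

Now choose $\iota$ uniformly from $S$, and put $S_0=S\setminus\{\iota\}$. Let $P_1$ be the true joint law of all the variables. Let $P_0$ be the law obtained by deleting coordinate $\iota$ from the signal before forming $Y$ and running the same decoder.

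**Lemma 2.** We have $P_1(\iota\notin\hat S)\le D+o(1)$ and $P_0(\iota\in\hat S)\le\kappa D/(1-\kappa)+o(1)$.

*Proof.* The first claim follows from (5). The index $\iota$ is uniform on $[n]$ and independent of $A$, so
$$\mathrm{KL}(P_0\|P_1)=\frac{s}{2\kappa}\mathbb E\big[U_\iota^2\|a_\iota\|^2\big]\le\frac{sm}{2\kappa n}=O(1).$$
The event $E=\{|\hat S\setminus S_0|>D_nk+1\}$ has $P_1(E)\to0$. By data processing,
$$P_0(E)\le\frac{\mathrm{KL}(P_0\|P_1)+\log2}{\log(1/P_1(E))}\to0.$$
Under $P_0$, given $(S_0,\hat S)$, the index $\iota$ is uniform outside $S_0$. Thus $P_0(\iota\in\hat S)\le(D_nk+1)/(n-k+1)+P_0(E)$. ∎

## 4. The differential inequality

Work in the Bernoulli model, and write $Y_t$ for the observation at SNR $t$. Suppose that
$$U=M+\Sigma Z,$$
where $Z$ is independent of $(M,\Sigma)$, has mean $0$ and variance $1$, and satisfies $\eta:=\mathrm{KL}(Z\|N)<\infty$. We allow $\Sigma=0$.

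Let $\Theta$ consist of $A$ and the labels $(M_i,\Sigma_i)$ for **all** $i\in[n]$. It is independent of $S$, so
$$J(t):=I(S;Y_t\mid\Theta)\ge I(S;Y_t\mid A).$$
Given $(S,\Theta)$, the covariance of $Y_t$ is
$$C_t=\mathrm{Id}+\frac t\kappa\sum_{i\in S}\Sigma_i^2a_ia_i^\top.$$
Define the effective rank $r(t)=\mathbb E\operatorname{tr}(\mathrm{Id}-C_t^{-1})$.

Let $P$ be the law of $Y_t$ given $(S,\Theta)$, and let $P^G$ be the Gaussian law with the same mean and covariance. Data processing gives
$$\mathrm{KL}(P\|P^G)\le|S|\eta.\tag{6}$$

**Lemma 3.** Let $\lambda>0$ and $b\ge0$. If $J(t)\le r(t)/(2\lambda)+b$ for all $t>0$, then for all $s>0$,
$$J(s)\le\frac m{2\lambda}\big(1-(1+s)^{-\lambda}\big)+b+\kappa n\eta.$$

*Proof.* Put
$$\mathcal I(t)=I(X;Y_t\mid\Theta),\qquad F(t)=\tfrac12\mathbb E\log\det C_t,\qquad \Phi=\mathcal I-F.$$
Since $S$ is a function of $X$, the chain rule gives $\mathcal I=J+F-\mathbb E\,\mathrm{KL}(P\|P^G)$. By (6),
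$$\Phi\le J\le\Phi+\kappa n\eta.$$

The functions $\mathcal I$ and $F$ are absolutely continuous and vanish at zero, and $2tF'(t)=r(t)$. The I-MMSE identity [11] states that
$$2\mathcal I'(t)=\mathbb E\|AX-\mathbb E[AX\mid Y_t,\Theta]\|^2.$$
We bound this by the error of the best affine estimator given $A$. Since $\operatorname{Cov}(X)\preceq\mathrm{Id}$, Jensen's inequality gives
$$2t\mathcal I'(t)\le\mathbb E\operatorname{tr}\big[tAA^\top(\mathrm{Id}+tAA^\top)^{-1}\big]\le\frac{mt}{1+t}.$$
The hypothesis gives $r\ge2\lambda(\Phi-b)$. Therefore
$$t\Phi'(t)+\lambda(\Phi(t)-b)\le\frac{mt}{2(1+t)}.$$
Multiply by $t^{\lambda-1}$ and integrate:
$$\Phi(s)-b\le\frac m2\int_0^s\Big(\frac ts\Big)^\lambda\frac{dt}{1+t}.$$
Now use $t/s\le(1+t)/(1+s)$ and evaluate the integral. ∎

## 5. Proof of Theorem 2

For a positive definite matrix $C$ and a vector $w$, let $\ell=w^\top(C+ww^\top)^{-1}w$. Then, as measures,
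$$\mathcal N(0,C+ww^\top)\ge(1-\ell)\,\mathcal N(0,C).\tag{7}$$
Indeed, $\det C/\det(C+ww^\top)=1-\ell$ and $(C+ww^\top)^{-1}\preceq C^{-1}$. So the ratio of the densities is at least $\sqrt{1-\ell}\ge1-\ell$.

Take $M=0$ and $Z$ Gaussian, so that $\eta=0$. Put $w_i=\sqrt{t/\kappa}\,\Sigma_ia_i$. Let $\ell_i$ be the value of $\ell$ for $w=w_i$ and $C=\mathrm{Id}+\sum_{j\in S\setminus\{i\}}w_jw_j^\top$. These leverage scores satisfy the standard identity
$$\sum_{i\in S}\ell_i=\operatorname{tr}(\mathrm{Id}-C_t^{-1}).\tag{8}$$

**First bound.** In the Bernoulli model, write $S_i=\mathbf 1\{i\in S\}$, and let $S_{-i}$ denote the other indicators. Condition on $(S_{-i},\Theta)$. By (7), the two output laws of the channel $S_i\mapsto Y_t$ share a component of mass $1-\ell_i$. The channel is thus a degraded erasure channel, and it carries at most $H(\kappa)\ell_i$ nats.

The $S_i$ are independent, and $\ell_i$ is independent of $S_i$. Hence, by (8),
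$$J(t)\le\sum_iI(S_i;Y_t\mid S_{-i},\Theta)\le H(\kappa)\sum_i\mathbb E\ell_i=L\,r(t).$$
Lemma 3, with $\lambda=1/(2L)$ and $b=0$, gives the following inequality for every $m$ and $n$:
$$I(S;Y_s\mid A)\le mL(1-e^{-\theta}).$$
Apply it at SNR $s'$, use Lemma 1, and let $s'\downarrow s$.

**Second bound.** Return to the model with $|S|=k$, and take $t=s$. Given $(\Theta,S_0,\iota)$, the laws of $Y$ under $P_0$ and $P_1$ are within total variation distance $\ell_\iota$, by (7). Lemma 2 and (8) give
$$\beta-o(1)\le P_1(\iota\in\hat S)-P_0(\iota\in\hat S)\le\frac1k\mathbb E\operatorname{tr}(\mathrm{Id}-C_s^{-1}).$$
We have $\mathbb E\operatorname{tr}(C_s-\mathrm{Id})\le(1+o(1))ms$. By Jensen's inequality, the right side is at most $\frac\rho\kappa\cdot\frac s{1+s}+o(1)$. ∎

## 6. The lower bound in Theorem 1

For general amplitudes, (7) is unavailable. We instead use a short description of $S$ that determines a good Gaussian approximation to the law of $Y_t$. The description combines two classical tools: maximal-volume column selection and Maurey's subsampling method.

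Truncate the density of the absolutely continuous part of $U$, in both height and support. This gives a component with bounded density and bounded support, whose mass $\omega_0$ can be made arbitrarily close to $\omega$. After normalization, write this component as $\mu+\sigma Z$, with $Z$ standardized. Then $\sigma>0$ and $\eta<\infty$.

With probability $\omega_0$, set $(M,\Sigma)=(\mu,\sigma)$. Otherwise set $\Sigma=0$ and draw $M$ from the rest of the law. This represents $U$ as in Section 4, with $\mathbb EM^2\le1$.

**Lemma 4.** In the Bernoulli model, for all $K\ge1$, $\delta\in(0,1]$ and $t>0$,
$$J(t)\le\frac{L(1+1/K)}{\omega_0}\,r(t)+\kappa n\Big(2+\delta L+\eta+\frac K2+\frac K{2\sigma^2\delta}\Big).$$

*Proof.* Put $u_i=\sigma\sqrt{t/\kappa}\,a_i$ and $S_c=\{i\in S:\Sigma_i=\sigma\}$. For $B\subset[n]$, write $C(B)=\mathrm{Id}+\sum_{i\in B}u_iu_i^\top$, so that $C(S_c)=C_t$.

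*Step 1: select columns.* For $V\subset[n]$, let $\mathcal B(V)$ maximize
$$\log\det C(B)-|B|\log(1+K)$$
over $B\subset V$, with a fixed rule for ties. Set $B=\mathcal B(S_c)$ and $q_i=u_i^\top C(B)^{-1}u_i$.

Adding an index $i\notin B$ multiplies the determinant by $1+q_i$. Removing an index $i\in B$ multiplies it by $1-q_i$. Optimality therefore gives $q_i\le K$ on $S_c\setminus B$ and $q_i\ge K/(1+K)$ on $B$. Also,
$$\sum_{i\in B}q_i=\operatorname{tr}(\mathrm{Id}-C(B)^{-1})\le\operatorname{tr}(\mathrm{Id}-C_t^{-1}).$$
Hence $\mathbb E|B|\le(1+1/K)r(t)$.

*Step 2: include the other active columns.* Let
$$B^+=\{i\in S:i\in\mathcal B(S_c\cup\{i\})\}.$$
Then $B=\{i\in B^+:\Sigma_i=\sigma\}$. If $i\in S\setminus S_c$ and $q_i>K$, then $B\cup\{i\}$ scores higher than every subset of $S_c$, so $i\in B^+$. Thus
$$q_i\le K\quad\text{for all }i\in S\setminus B^+.\tag{9}$$
The event $E_i=\{i\in\mathcal B(S_c\cup\{i\})\}$ is independent of $(\mathbf 1\{i\in S\},\Sigma_i)$. Consequently,
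$$\mathbb E|B^+|=\kappa\sum_i\Pr(E_i)=\frac{\mathbb E|B|}{\omega_0}\le\frac{(1+1/K)\,r(t)}{\omega_0}.\tag{10}$$

*Step 3: approximate the mean.* Form $Q$ by keeping each element of $S\setminus B^+$ independently with probability $\delta$. The mean of $P$ is $y=\sigma^{-1}\sum_{i\in S}M_iu_i$. Define
$$\hat y=\frac1\sigma\sum_{i\in B^+}M_iu_i+\frac1{\sigma\delta}\sum_{i\in Q}M_iu_i.$$
Given $(S,\Theta)$, the difference $\hat y-y$ is a sum of independent centred vectors. By (9),
$$\mathbb E\big[(\hat y-y)^\top C(B)^{-1}(\hat y-y)\big]\le\frac{\kappa nK}{\sigma^2\delta}.\tag{11}$$

*Step 4: bound the information.* The law $\nu=\mathcal N(\hat y,C(B))$ is determined by $(B^+,Q,\Theta)$. The variational upper bound on conditional mutual information gives
$$J(t)\le H(B^+)+H(Q)+\mathbb E\,\mathrm{KL}(P\|\nu).$$
Since $\log(dP^G/d\nu)$ is quadratic,
$$\mathrm{KL}(P\|\nu)=\mathrm{KL}(P\|P^G)+\mathrm{KL}(P^G\|\nu).$$
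Moreover, $\det C_t\ge\det C(B)$ and
$$\operatorname{tr}(C(B)^{-1}C_t)-m=\sum_{i\in S_c\setminus B}q_i\le K|S|.$$
The formula for the divergence between Gaussians, together with (6) and (11), now yields
$$\mathbb E\,\mathrm{KL}(P\|\nu)\le\kappa n\Big(\eta+\frac K2+\frac K{2\sigma^2\delta}\Big).$$

Finally, every random subset $V$ of $[n]$ has entropy $H(V)\le L\,\mathbb E|V|+\kappa n$. This follows by comparison with the probability mass function $\kappa^{|V|}/(1+\kappa)^n$. Apply it to $B^+$ and $Q$, using (10) and $\mathbb E|Q|\le\delta\kappa n$. ∎

Take $K=L^{1/3}$ and $\delta=L^{-1/3}$. Lemma 3 then applies with
$$\lambda=\frac{\omega_0}{2L(1+L^{-1/3})}\le\frac\omega{2L},\qquad b=O(\kappa nL^{2/3}).$$
Using Lemma 1 and letting $s'\downarrow s$, we obtain, for all $\kappa$ and $s$,
$$\rho^*\ge\frac{\omega_0\,(R-C\kappa L^{2/3})}{L(1+L^{-1/3})(1-e^{-\omega\theta})}.$$
The constant $C$ depends only on $\sigma$ and $\eta$. Let $\kappa\to0$, and then let $\omega_0\uparrow\omega$. This proves the lower bound in (2), uniformly in $s$. ∎

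## 7. The measurement scheme

We give the columns exponentially varying powers. Power allocation of this kind is familiar from sparse superposition codes [12, 13]. Here decoded coordinates keep consuming measurements, so we also let the *number* of columns at each power level decay exponentially.

Let $\xi$ equal $U$ with probability $\kappa$ and $0$ otherwise. Write $\operatorname{mmse}(V)=\mathbb E(V-\mathbb E[V\mid V+N])^2$, and define
$$g(u)=\operatorname{mmse}(e^{u/2}\xi).$$
This function is continuous, and $0\le g(u)\le\min\{1,\kappa e^u\}$.

We use the following special case of [14, Theorem 1 and its application to compressed sensing], applied conditionally on the signal.

**State evolution.** Let $Y=G\zeta+W$, where $G$ has i.i.d. $\mathcal N(0,1/m)$ entries and $m/n\to\rho$. Suppose the coordinates form finitely many fixed classes of sizes $(\pi_j+o(1))n$, with $\zeta_i=b_jU_i\mathbf 1\{i\in S\}$ in class $j$. Run AMP with a Lipschitz denoiser $\psi_{t,j}$ in class $j$ at step $t$. Define
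$$\tau_0^2=1+\frac\kappa\rho\sum_j\pi_jb_j^2,\qquad \tau_{t+1}^2=1+\frac1\rho\sum_j\pi_j\,\mathbb E\big(\psi_{t,j}(b_j\xi+\tau_tN)-b_j\xi\big)^2.$$
For each fixed $t$, AMP computes a vector $v^t$ from $(Y,G)$. In class $j$, the empirical law of $(\mathbf 1\{i\in S\},v_i^t)$ converges weakly, in probability, to the law of $(\mathbf 1\{\xi\ne0\},b_j\xi+\tau_tN)$.

**Lemma 5.** Let $\pi$ be a measure on $[0,T]$ of mass $\alpha\in(0,1]$, and let $\varepsilon\in(0,1)$. Suppose that
$$\Psi(u):=\int g(u-x)\,\pi(dx)<(1-\varepsilon)\rho\quad\text{for all }u.\tag{12}$$
Put $\gamma_0=\varepsilon\rho se^{-T}/(2\kappa)$. For each $z>0$, there is a scheme of rate $\rho$ that classifies a fixed set of $\lfloor\alpha n\rfloor$ coordinates. Its limiting error frequencies among the inactive and the active coordinates of that set are at most, respectively,
$$p_0=e^{-z^2/2},\qquad p_1=e^{-z^2/2}+\Pr\big(|U|\le2z/\sqrt{\gamma_0}\big).\tag{13}$$

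*Proof.* Put $\Lambda=\rho s/\kappa$. By continuity of $g$, we can replace $\pi$ by a finitely supported measure $\sum_j\pi_j\delta_{x_j}$ on $[0,T]$ of the same mass, keeping (12) at $u=\log(\Lambda/\tau^2)$ for all $\tau^2\in[1,1+s]$.

Take $m=\lceil\rho n\rceil$. In class $j$, use the columns $a_i=\sqrt\rho\,e^{-x_j/2}G_i$. Set the remaining columns to zero. Then $\mathbb E\|A\|_F^2\le m$, $b_j^2=\Lambda e^{-x_j}$, and $\tau_0^2\le1+s$.

Conditional-mean denoisers would give
$$\tau_{t+1}^2=1+\frac{\tau_t^2}\rho\,\Psi\big(\log(\Lambda/\tau_t^2)\big).$$
Lipschitz functions are dense in the relevant $L^2$ spaces, and (12) is strict. So we can choose Lipschitz denoisers with $\tau_{t+1}^2\le1+(1-\varepsilon)\tau_t^2$. While $\tau_t^2>2/\varepsilon$, this is at most $(1-\varepsilon/2)\tau_t^2$. Hence $\tau_t^2\le2/\varepsilon$ after a number of steps that does not depend on $n$.

At that point every class has $b_j^2/\tau_t^2\ge\gamma_0$. Declare $i$ active when $|v_i^t|>z\tau_t$. The bound $\Pr(|N|>z)\le e^{-z^2/2}$ gives (13). ∎

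We also use a simple observation. If the numbers of misses and of false alarms are each at most $Dk$, then the distortion is at most $D$.

## 8. The upper bound in Theorem 1

Set $\lambda=\omega/(2L)$.

**Lemma 6.** As $\kappa\to0$,
$$\sup_u\int_0^\infty e^{-\lambda x}g(u-x)\,dx\le(1+o(1))\,2\kappa L.$$

*Proof.* The chain rule and the I-MMSE identity give $g=h'+\kappa f$, where
$$h(u)=2I\big(\mathbf 1\{\xi\ne0\};e^{u/2}\xi+N\big),\qquad f(u)=\operatorname{mmse}(e^{u/2}U).$$

*The support term.* The function $h$ is nondecreasing, with $0\le h\le2\kappa L$. Let $a=2\log L$. At SNR $e^a=L^2$, thresholding at $2\sqrt L$ has total error probability at most $\kappa^2+\kappa\Pr(|U|\le4/\sqrt L)=o(\kappa)$. Fano's inequality gives $h(a)=(1-o(1))2\kappa L$.

Split the integral at $u-x=a$. Since $\lambda a\to0$, we have, uniformly in $u$,
$$\begin{aligned}\int_0^\infty e^{-\lambda x}h'(u-x)\,dx&\le e^{-\lambda(u-a)_+}h(a)+2\kappa L-h(a)\\&\le2\kappa L\,e^{-\lambda u_+}+o(\kappa L).\end{aligned}\tag{14}$$

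*The amplitude term.* We have $f(u)\le\min\{1,e^u\}$ and $\limsup_{u\to\infty}f(u)\le\omega$. The latter is known [15], and we include a short proof.

Choose a finite set $\mathcal F$ of atoms of total mass at least $1-\omega-\delta$. Given $V=e^{u/2}U+N$, output the nearest point of $e^{u/2}\mathcal F$ if it lies within $z$ of $V$. Otherwise output $V$. The absolute error is at most $|N|+z$. As $u\to\infty$, it tends to $|N|\mathbf 1\{|N|>z\}$ if $U\in\mathcal F$, and to $|N|$ otherwise. Apply dominated convergence, then let $z\to\infty$ and $\delta\to0$.

Thus, for each $\delta>0$, the function $f$ is at most $(\omega+\delta)\mathbf 1\{u>0\}$ plus an integrable function that does not depend on $\kappa$. Since $\omega/\lambda=2L$, it follows that, uniformly in $u$,
$$\kappa\int_0^\infty e^{-\lambda x}f(u-x)\,dx\le2\kappa L\,(1-e^{-\lambda u_+})+o(\kappa L).\tag{15}$$
Add (14) and (15). ∎

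Fix $0<\varepsilon<D$, and choose
$$\alpha=1-D+\varepsilon,\qquad T=(1-\varepsilon)\log(1+s),\qquad c_0=\frac{\alpha\lambda}{1-e^{-\lambda T}}.$$
Let $\pi(dx)=c_0e^{-\lambda x}dx$ on $[0,T]$, and let $\rho=2\kappa Lc_0/(1-\varepsilon)^2$. By Lemma 6, condition (12) holds for small $\kappa$. Since $c_0\ge\alpha/T$,
$$\frac{\gamma_0}L\ge\frac{\varepsilon\alpha se^{-T}}T\to\infty\quad\text{as }s\to\infty.$$

Take $z=2\sqrt L$ in Lemma 5. Then $p_0\le\kappa^2$ and $p_1\to0$. Declare all unmeasured coordinates inactive. There are at most $(D-\varepsilon+o(1))k$ misses and at most $(\kappa+o(1))k$ false alarms. So $\rho$ is achievable once $\kappa$ is small and $s$ is large.

Finally, $\lambda T=(1-\varepsilon)\omega\theta$, and concavity gives $1-e^{-\lambda T}\ge(1-\varepsilon)(1-e^{-\omega\theta})$. Hence
$$\rho^*\le\frac{(1-D+\varepsilon)\,\kappa\omega}{(1-\varepsilon)^3(1-e^{-\omega\theta})}.$$
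Letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 3

Here $\kappa$ and $D$ are fixed. Apply Lemma 5 with $\alpha=\beta+\delta\le1$ and threshold $\gamma_0^{1/4}$. Among the unmeasured coordinates, declare a fixed fraction $\kappa$ active. After division by $k$, these coordinates contribute
$$(1-\alpha)(1-\kappa)=D-\delta(1-\kappa)$$
to both the limiting number of misses and the limiting number of false alarms. Since $p_0\le p_1$, the scheme succeeds whenever
$$p_1<\delta\kappa(1-\kappa).\tag{16}$$

Estimating $e^{u/2}\xi$ by hard thresholding at any level $z$ shows that
$$g(u)\le\kappa+\mathbb E\big[N^2\mathbf 1\{|N|>z\}\big]+\kappa\,\mathbb E\big[(z+|N|)^2\mathbf 1\{e^{u/2}|U|\le z+|N|\}\big].\tag{17}$$

**General $U$.** Letting $u\to\infty$ and then $z\to\infty$ gives $\limsup_{u\to\infty} g(u)\le\kappa$. Also $g(u)\le\kappa$ for $u\le0$, and $g\le1$ everywhere. So the uniform measure of mass $\alpha$ on $[0,T]$ has $\sup\Psi\le\alpha\kappa+o(1)$ as $T\to\infty$.

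Every $\rho>\alpha\kappa$ therefore satisfies (12) for some fixed $T$ and $\varepsilon$. As $s\to\infty$, we have $\gamma_0\to\infty$, so (16) holds. Letting $\delta\to0$ proves the first assertion.

**The polynomial rate.** Under the hypothesis on small amplitudes, take $z=e^{pu/(4(2+p))}$ in (17). This gives $g(u)\le\kappa+O(e^{-pu/4})$ for $u\ge0$. Hence
$$C_1:=1+\int_{-1}^\infty e^{p|y|/8}(g(y)-\kappa)_+\,dy<\infty.$$
Now set $\lambda=\min\{1,p/8,\kappa/(9C_1)\}$. For $y\le-1$ we have $g(y)\le\kappa/2$, so
$$\int_{-1-1/\lambda}^{-1}e^{\lambda y}(g(y)-\kappa)\,dy\le-\frac{\kappa e^{-1}(1-e^{-1})}{2\lambda}\le-C_1.\tag{18}$$

Let $\pi(dx)=c_0e^{-\lambda x}dx$ have mass $\alpha$ on $[0,T]$. Then $c_0\le2$ for large $T$, and
$$\Psi(u)-\alpha\kappa=c_0e^{-\lambda u}\int_{u-T}^ue^{\lambda y}(g(y)-\kappa)\,dy.$$
There are three cases.

- If $u\le-1$, the integrand is negative.
- If $-1<u\le T-1-1/\lambda$, the integral is nonpositive by (18).
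- If $u>T-1-1/\lambda$, the expression is at most $C_2e^{-\lambda T}$, where $C_2=2e^2C_1$.

Choose
$$T=\tfrac13\log s,\qquad \varepsilon=e^{-\lambda T},\qquad \rho=\frac{\alpha\kappa+2C_2\varepsilon}{1-\varepsilon}.$$
Then (12) holds and $\gamma_0\ge\beta s^{1/3}/2$. By (13), $p_1=O(s^{-p/12})$, so (16) holds with some $\delta=O(s^{-p/12})$. Therefore
$$\rho^*\le\kappa\beta+O(s^{-\lambda/3}+s^{-p/12}).\qquad∎$$

## 10. Proof of Theorem 4

The lower bound adapts the classical single-user bound of multiuser detection. The function $\Gamma$ is finite and convex on $(0,1-\kappa)$, and hence continuous.

In Lemma 2, condition on $A$, $S_0$, $\iota$ and the amplitudes on $S_0$. Subtract the known part of the signal and project onto $a_\iota$. The decision whether $\iota\in\hat S$ becomes a randomized test of $N$ against $\sqrt\gamma\,U+N$, with $\gamma=s\|a_\iota\|^2/\kappa$.

The mean of an integrable random vector in $\mathbb R^3$ lies in the convex hull of its range. So the averaged triple belongs to $\mathcal C$, and Lemma 2 gives
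$$\Gamma(D+o(1))\le\mathbb E\gamma\le\frac{sm}{\kappa n}.$$
Thus $\rho\ge\kappa\Gamma(D)/s$.

Conversely, let $\rho>\max\{1,\kappa\Gamma(D)/s\}$. By continuity, there are $D'<D$ and a finite mixture of scalar tests, with SNRs $\gamma_j$, that meets the constraints for $D'$ and has mean SNR below $\rho s/\kappa$. Divide the coordinates into classes according to the mixture weights. Use a diagonal matrix with entries $\sqrt{\kappa\gamma_j/s}$, padded with zero rows, and apply test $j$ in class $j$. The power constraint holds for large $n$. By the law of large numbers, $\rho$ is achievable.

Finally, data processing and convexity show that every triple in $\mathcal C$ satisfies
$$\gamma/2\ge\mathrm{KL}\big(\mathrm{Bern}(p_0)\,\|\,\mathrm{Bern}(1-p_1)\big).$$
Hence $\Gamma(D)\to\infty$ as $D\to0$, and the two bounds coincide for all small $D$. ∎

## 11. What remains open

These results do not determine $\rho^*$ at every fixed triple $(\kappa,s,D)$. They also leave open the best exponent in Theorem 3, and the high-SNR limit at fixed $\kappa$ for general amplitude laws.

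## References

1. G. Reeves and M. Gastpar, Approximate sparsity pattern recovery: information-theoretic lower bounds, *IEEE Trans. Inf. Theory*, 2013. arXiv:1002.4458.
2. G. Reeves and M. Gastpar, The sampling rate-distortion tradeoff for sparsity pattern recovery in compressed sensing, *IEEE Trans. Inf. Theory*, 2012. arXiv:1006.3128.
3. G. Reeves and M. Gastpar, "Compressed" compressed sensing. arXiv:1001.4295.
4. G. Reeves and H. Pfister, The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact, *IEEE Trans. Inf. Theory*, 2019.
5. J. Barbier, N. Macris, M. Dia and F. Krzakala, Mutual information and optimality of approximate message-passing in random linear estimation, *IEEE Trans. Inf. Theory*, 2020.
6. A. Tulino, G. Caire, S. Verdú and S. Shamai, Support recovery with sparsely sampled free random matrices. arXiv:1208.5269.
7. J. Scarlett and V. Cevher, Limits on support recovery with probabilistic models: an information-theoretic framework. arXiv:1501.07440.
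8. Y. Wu and S. Verdú, Optimal phase transitions in compressed sensing, *IEEE Trans. Inf. Theory*, 2012.
9. D. Donoho, A. Javanmard and A. Montanari, Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing. arXiv:1112.0708.
10. Y. Wu, Entropy of Bernoulli measures conditioned on affine subspaces and a problem of Ancheta–Massey. arXiv:2608.22837.
11. D. Guo, S. Shamai and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inf. Theory*, 2005.
12. A. Joseph and A. Barron, Fast sparse superposition codes have near exponential error probability for $R<C$, *IEEE Trans. Inf. Theory*, 2014.
13. C. Rush, A. Greig and R. Venkataramanan, Capacity-achieving sparse superposition codes via approximate message passing decoding, *IEEE Trans. Inf. Theory*, 2017.
14. R. Berthier, A. Montanari and P.-M. Nguyen, State evolution for approximate message passing with non-separable functions, *Information and Inference*, 2020. arXiv:1708.03950.
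15. Y. Wu and S. Verdú, MMSE dimension, *IEEE Trans. Inf. Theory*, 2011.
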